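# Sharp and uniform error bounds for computing the word entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The word entropy $E_W(f)$ is the largest entropy of an infinite word whose complexity function is bounded by $f$. Ferenczi, Mauduit and Moreira approximate it with relative error $\varepsilon$ from the growth rate of $f$ and its first $N$ values. Their $N$ is a tower of exponentials of height more than $210/\varepsilon$, and it depends on how fast $\frac1n\log f(n)$ converges. We show that $N=O(\varepsilon^{-10})$ suffices with no information on that convergence. When $f$ is exponential up to a polynomial factor, $N=O(\varepsilon^{-1}\log(2/\varepsilon))$ suffices. The second result comes from an error bound of order $(\log N)/N$, which we prove is optimal.

## 1. Introduction

Fix an alphabet $A$ with $q\ge2$ letters, and let $\mathbb N=\{0,1,\dots\}$. For $w\in A^{\mathbb N}$, let $p_w(n)$ be the number of factors of $w$ of length $n$, and put
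$$E(w)=\lim_{n\to\infty}\tfrac1n\log p_w(n)=\inf_{n\ge1}\tfrac1n\log p_w(n).$$
For $f:\mathbb N\to[1,\infty)$, put
$$W(f)=\{w\in A^{\mathbb N}:p_w\le f\},\qquad E_W(f)=\sup_{w\in W(f)}E(w),\qquad E_0(f)=\liminf_{n\to\infty}\tfrac1n\log f(n).$$
The function $f$ satisfies $(\mathcal C^*)$ if $f(n+1)>f(n)\ge n+1$ and $f(n+n')\le f(n)f(n')$ for all $n,n'$.

### Previous results

Mauduit and Moreira [2] introduced $E_W(f)$. They proved that $E_W(f)/\log q$ is the Hausdorff dimension of the set of reals whose base-$q$ expansion lies in $W(f)$. In [3, Theorem 4.2] they proved that, under $(\mathcal C^*)$ and for $0<E_0(f)\le\log q$,
$$E_W(f)>\tfrac12E_0(f).\tag{1}$$

Ferenczi, Mauduit and Moreira [1, Theorem 4.1] gave an algorithm which, for $f$ satisfying $(\mathcal C^*)$, produces $h$ with $(1-\varepsilon)h\le E_W(f)\le h$. It uses three inputs:

- the number $E_0=E_0(f)$;
- a large integer $n_0$ such that $\frac1n\log f(n)<\bigl(1+\frac{E_0\varepsilon}{210(4+2E_0)}\bigr)E_0$ for all $n\ge n_0$;
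- the values $f(1),\dots,f(N)$, where $N$ is obtained from $n_0$ by more than $210/\varepsilon$ successive exponentiations.

To my knowledge this is the best bound known. The recent work [4] on $W(f)$ concerns polynomially bounded $f$, for which $E_W(f)=0$.

### New results

Let $N\ge2$. Regard a set $Y\subset A^N$ as a directed graph, in which each word is an edge from its prefix of length $N-1$ to its suffix of length $N-1$. Call a nonempty $Y$ *admissible* if this graph is strongly connected and, for each $n\le N$, the words of $Y$ together have at most $f(n)$ factors of length $n$. For example, $\{a^N\}$ is admissible for each letter $a$. Let $\rho(Y)$ be the spectral radius of the graph. Define
$$U_N(f)=\max_{Y\text{ admissible}}\log\rho(Y),\qquad \lambda(f)=\inf_{n\ge1}\tfrac1n\log f(n),$$
$$h_N(f)=\min\{U_N(f),\lambda(f)\},\qquad \Delta_N(f)=\max_{1\le n\le N}\bigl(\log f(n)-n\lambda(f)\bigr).$$
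If $f$ is submultiplicative, then $\lambda(f)=E_0(f)$ by Fekete's lemma. Our algorithm outputs $h_N(f)$.

**Theorem 1.** *For every $f:\mathbb N\to[1,\infty)$ and every $N\ge2$ we have $E_W(f)\le h_N(f)$. Moreover,*
$$h_N(f)-E_W(f)\le\frac{3\Delta_N(f)+23\log N}{N}\qquad(N\ge100),\tag{A}$$
$$h_N(f)-E_W(f)\le\frac{3\log q}{N^{1/10}}\qquad(N\ge2).\tag{B}$$

Neither monotonicity nor submultiplicativity is assumed, and the bound (B) does not depend on $f$. In the setting of [1], the theorem gives the following.

**Corollary 2.** *Let $f$ satisfy $(\mathcal C^*)$ with $0<E_0=E_0(f)\le\log q$, and let $0<\varepsilon<1$. Then $(1-\varepsilon)h_N(f)\le E_W(f)\le h_N(f)$ in each of the following cases.*

1. *$N\ge\bigl(6\log q/(\varepsilon E_0)\bigr)^{10}$.*
2. *Some $n_0\ge1$ satisfies $\log f(n_0)\le(1+\varepsilon/18)E_0n_0$, and $N$ satisfies $N\ge\max\{100,36n_0/\varepsilon\}$ and $N/\log N\ge138/(\varepsilon E_0)$.*
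3. *$f(n)\le(n+1)^ae^{E_0n}$ for all $n\ge1$, and $N\ge C\varepsilon^{-1}\log(2/\varepsilon)$, for a constant $C$ depending only on $a$ and $E_0$.*

The first case removes $n_0$ altogether. The second applies to the $n_0$ of [1], and replaces the tower by a bound linear in $n_0$. The third covers, for example, the functions $\lceil\theta^n\rceil$ that satisfy the hypotheses.

The next theorem limits every method that uses the same data.

**Theorem 3.** *There is an absolute constant $c>0$ such that, for every large $N$, each of the following holds for some pair $f_1,f_2$ of functions that satisfy $(\mathcal C^*)$, agree on $\{0,\dots,N\}$, and have the same $E_0$.*

1. *$f_i(n)\le(n+1)e^{E_0n}$ for all $n$, and $E_W(f_2)-E_W(f_1)\ge\dfrac{\log N}{10N}$.*
2. *$E_0=\log\frac{1+\sqrt5}2$, $f_i(n)\le2e^{E_0n}$ for all $n$, and $E_W(f_2)-E_W(f_1)\ge c/N$.*

Fix $a\ge1$, and consider the functions satisfying $(\mathcal C^*)$ and $f(n)\le(n+1)^ae^{E_0(f)n}$. By (A) and Theorem 3, the optimal worst-case error on this class, for estimates based on $E_0(f),f(1),\dots,f(N)$, is $\Theta((\log N)/N)$. Even for the fixed value $E_0=\log\frac{1+\sqrt5}2$, case 3 of Corollary 2 is optimal up to the logarithm.

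Some knowledge of $E_0$ is necessary. Indeed, $2^n$ and $\min\{2^n,2^N(n+1)\}$ satisfy $(\mathcal C^*)$ and agree up to $N$, but their word entropies are $\log2$ and $0$.

I do not claim that the exponent $1/10$ in (B) is optimal. As in [1], the algorithm searches through the subsets of $A^N$, so its running time is doubly exponential in $N$.

### Method

We take from [1] the following plan: collect blocks lying between two occurrences of the same word, restrict their ends, delete rare factors, and concatenate the remaining blocks freely. Three new ingredients give the improved bounds.

- One omitted word compensates exactly for the short factors created at the junctions (Lemma 5).
- Every word of length $L$ splits, with no remainder, into $O(\log L)$ blocks to which this applies. It also contains one such block of length at least $L/3$ (Lemmas 6 and 7).
- Every subadditive sequence of linear growth is nearly linear at some polynomially bounded scale (Lemma 8).

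## 2. Setup

Fix $f$ and $N$, and write $\gamma=E_W(f)$, $\lambda=\lambda(f)$, $U_N=U_N(f)$ and $h_N=h_N(f)$. Clearly $0\le\gamma\le\lambda$, and $f(n)\ge e^{\lambda n}$ for all $n$.

Let $w\in W(f)$, and let $Y$ be its set of factors of length $N$. Longer factors of $w$ are spelled by paths in $Y$, so $E(w)\le\log\rho(Y)$. Some strongly connected component of $Y$ has spectral radius $\rho(Y)$, and its edge set is admissible. Hence $\gamma\le U_N$, and therefore $\gamma\le h_N$.

Both (A) and (B) are trivial if $U_N=0$, so assume $U_N>0$. Fix an admissible $Y$ attaining $U_N$. Let $\mathcal L$ be the set of factors of words spelled by paths in $Y$. Put $\mathcal L_n=\mathcal L\cap A^n$ and $p(n)=|\mathcal L_n|$. Then $p$ is submultiplicative, and
$$p(n)\le f(n)\quad(n\le N),\qquad p(n)\ge e^{nU_N}\quad(n\ge0).\tag{2}$$
The language is *irreducible*: for $u,v\in\mathcal L$ there is a word $u'$ with $uu'v\in\mathcal L$.

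Let $X$ be the set of infinite words all of whose factors lie in $\mathcal L$. Every word of $\mathcal L$ is a prefix of some $x\in X$. Positions are numbered from $0$, and $x[s,t)=x_s\cdots x_{t-1}$. A word *occurs at $s$* if an occurrence of it starts at $s$. All intervals of positions are intervals of integers.

A word $u$ is *right special* if $ua\in\mathcal L$ for at least two letters $a$. Since $\rho(Y)>1$, some vertex has two outgoing edges, and every path can be extended to end there. Thus every $u\in\mathcal L$ is a prefix of a right special word. Let $\widehat u$ be the shortest one. The letters leading from $u$ to $\widehat u$ are forced, so $u$ and $\widehat u$ occur at the same positions in any $x\in X$.

Suffixes of right special words are right special, so there are right special words of every length. In particular, $p(k)\ge k+1$.

**Definition.** A *marker* is a pair $(y,z)\in\mathcal L_k\times\mathcal L_{k+1}$, where $k\ge0$. A *loop* for this marker is a nonempty word $b$ such that $by\in\mathcal L$, the word $by$ begins with $y$, and $z$ does not occur in $by$ except possibly as a prefix.

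We will find loops by the following observation.

> $(*)$ Let $x\in X$ and $s<t$. If $y$ occurs at $s$ and at $t$, and $z$ occurs at no position strictly between them, then $x[s,t)$ is a loop for $(y,z)$.

## 3. Thinning and gluing

**Lemma 4 (thinning).** *Let $\mathcal F\subset\mathcal L_m$ be nonempty, let $0\le s<t\le m$, and let $T\ge1$. There is $\mathcal F'\subset\mathcal F$ with $|\mathcal F'|\ge|\mathcal F|/(3(t-s)T)$ such that*
$$\bigl|\{u[s,s+v):u\in\mathcal F'\}\bigr|\le\max\{1,p(v)/T\}\qquad(0\le v\le t-s).$$
*The same statement holds with $u[t-v,t)$ in place of $u[s,s+v)$.*

*Proof.* List $\mathcal F$ in the lexicographic order of $u[s,t)$. For each $1\le v\le t-s$, the words with a given value of $u[s,s+v)$ are consecutive, and there are at most $p(v)$ such classes. Put
$$a_v=\max\{1,\lfloor p(v)/T\rfloor\}\ge p(v)/(2T),$$
and cut the list after every $a_v$-th class. This makes at most $2T$ cuts for each $v$.

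All the cuts together divide the list into at most $2(t-s)T+1\le3(t-s)T$ pieces. For each $v$, a piece meets at most $a_v$ classes. Take the largest piece. For the second statement, read the words backwards. ∎

For $\mathcal B\subset A^m$, let $\mathcal B^{\mathbb N}$ be the set of infinite concatenations of words of $\mathcal B$. For a *phase* $i\in\{1,\dots,m\}$, put
$$c(i,n)=\bigl|\{x[i,i+n):x\in\mathcal B^{\mathbb N}\}\bigr|.$$
Every factor of a concatenation appears at one of these phases.

**Lemma 5 (gluing).** *Let $\mathcal B$ be a nonempty set of loops of length $m$ for one marker, and let $Q\ge4m^3$. Suppose that each $n\ge1$ satisfies at least one of the following:*

- *(a) $p(n)\le f(n)$, and $c(i,n)\le\max\{1,f(n)/Q\}$ for every phase $i$ with $i+n>m$;*
- *(b) $c(i,n)\le f(n)/m$ for every phase $i$.*

*Then $|\mathcal B|\le2e^{\gamma m}$.*

*Proof.* We find $\mathcal B'\subset\mathcal B$ with $|\mathcal B'|\ge|\mathcal B|/2$ whose concatenations together have at most $f(n)$ factors of each length $n$. This suffices. An infinite concatenation containing all finite concatenations of words of $\mathcal B'$ then lies in $W(f)$, and its entropy is at least $\frac1m\log|\mathcal B'|$.

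For lengths satisfying (b), any subset $\mathcal B'$ will do. Fix $n$ satisfying (a). Let $(y,z)$ be the marker and $k=|y|$.

*Step 1: inner and outer phases.* For loops $b_1,\dots,b_j$, induction shows that $b_1\cdots b_jy$ begins with $y$. Hence every infinite concatenation begins with $y$, and so $b_1b_2\cdots$ begins with $b_1y$.

Call a phase $i$ *inner* if $i+n\le m+k$, and *outer* otherwise. There are
$$d=\min\{m,\max\{0,n-k\}\}$$
outer phases, and the bound in (a) applies to each of them. Let $I$ be the set of words $(by)[i,i+n)$ with $b\in\mathcal B$ and $i$ inner. These are the factors seen at inner phases. They lie in $\mathcal L_n$, and they do not contain $z$, because $i\ge1$.

*Step 2: at least $d$ words of $\mathcal L_n$ contain $z$.* Take $b\in\mathcal B$ and delete the first letter of $by$. This gives a word of $\mathcal L$ of length $m+k-1$ without $z$. By irreducibility we can extend it to the right until $z$ first appears. The result has length at least $m+k$ and contains $z$ only as a suffix.

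For $0\le j<d$, take its suffix of length $j+k+1\le n$, and extend this suffix on the right to a word of $\mathcal L_n$. The first occurrence of $z$ in that word is at $j$, so the $d$ words obtained are distinct. Consequently
$$|I|\le p(n)-d\le f(n)-d.\tag{3}$$
If $d=0$, we are done with this $n$. The same is true if $f(n)\le Q$, since then each outer phase contributes only one word.

*Step 3: deleting rare factors.* Suppose that $d\ge1$ and $f(n)>Q$. The outer phases contribute at most $\omega=df(n)/Q\le f(n)/4$ words. Nothing is needed if $|I|+\omega\le f(n)$. Otherwise $|I|>f(n)/2$, and it suffices to eliminate
$$r=\lceil|I|+\omega-f(n)\rceil$$
words of $I$. By (3), $r\le\omega-d+1\le\omega$.

Each $b\in\mathcal B$ contributes at most $m$ words to $I$. Choose the $r$ words of $I$ contributed by the fewest blocks, and mark every block that contributes one of them. The number of marked blocks is at most
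$$\frac{rm|\mathcal B|}{|I|}\le\frac{2dm}{Q}|\mathcal B|\le\frac{|\mathcal B|}{2m}.$$
Marking takes place only when $d\ge1$ and $I\ne\emptyset$, which forces $k<n<m+k$. There are fewer than $m$ such lengths. Let $\mathcal B'$ consist of the blocks that are never marked. ∎

## 4. Finding loops

**Lemma 6.** *Let $L\ge2$ and $R=\lfloor\log_2(L+1)\rfloor+1$. There is a set of at most $5L$ markers such that every word of $\mathcal L_L$ is a concatenation of at most $2R-1$ loops for markers in this set.*

*Proof.* For each right special word, fix two letters that extend it. Let $y_1$ be the empty word. Given $y_j$, let $z_j=y_ja$, where $a$ is either of the two letters fixed for $y_j$, and let $y_{j+1}=\widehat{z_j}$. Over all choices, the number of markers $(y_j,z_j)$ with $j\le R$ is at most $2^{R+1}-2\le4L+2\le5L$.

Extend a given word of $\mathcal L_L$ to some $x\in X$. Let $S_j$ be the set of positions in $[0,L]$ at which $y_j$ occurs. At each step choose the letter so that $z_j$ occurs at no more than half of the positions in $S_j$. Then $S_{j+1}\subset S_j$ is exactly the set of positions in $[0,L]$ at which $z_j$ occurs, and $|S_{R+1}|\le(L+1)/2^R<1$.

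Let $J\le R$ be the last index with $S_J\ne\emptyset$. Put $s_j=\min S_j$ and $t_j=\max S_j$, so that
$$0=s_1\le\dots\le s_J\le t_J\le\dots\le t_1=L.$$
For $j<J$, each of the pairs $(s_j,s_{j+1})$ and $(t_{j+1},t_j)$ consists of points of $S_j$ with no point of $S_{j+1}$ strictly between them. The same holds for $(s_J,t_J)$ with $j=J$. By $(*)$, each of the resulting $2J-1$ pieces of $x[0,L)$ is empty or is a loop for the corresponding marker $(y_j,z_j)$. ∎

**Lemma 7.** *Let $L=3\ell$ with $\ell\ge1$ an integer. There is a set of at most $L^3$ markers such that every word of $\mathcal L_L$ has a factor of length at least $\ell$ that is a loop for one of them.*

*Proof.* Take all markers $(y,z)\in\mathcal L_k\times\mathcal L_{k+1}$ such that $p(k)\le\ell+1$ and $z$ is among the lexicographically first $\ell+2$ words of $\mathcal L_{k+1}$. Since $p(k)\ge k+1$, there are at most $(\ell+1)^2(\ell+2)\le L^3$ of them.

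Extend the given word to some $x\in X$. Let $k$ be the largest integer such that every word of $\mathcal L_k$ occurs at some position in $[\ell,2\ell]$. Then $p(k)\le\ell+1$. Let $z$ be the first word of $\mathcal L_{k+1}$ that occurs at no position in $[\ell,2\ell]$. It is among the first $\ell+2$ words. At least one of the following cases holds.

- The word $z$ occurs at a position in $[0,\ell)$ and at a position in $(2\ell,3\ell]$. Let $s$ be the last position of the first kind and $t$ the first position of the second kind. Let $y$ be the prefix of $z$ of length $k$.
- The word $z$ occurs at no position in $[0,2\ell]$. Let $s=0$ and $y=x[0,k)$, and let $t\in[\ell,2\ell]$ be a position of $y$.
- The word $z$ occurs at no position in $[\ell,3\ell]$. Let $t=3\ell$ and $y=x[t,t+k)$, and let $s\in[\ell,2\ell]$ be a position of $y$.

In each case $t-s\ge\ell$, and $x[s,t)$ is a loop for $(y,z)$ by $(*)$. ∎

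## 5. Proof of (A)

Let $N\ge100$ and $\Delta=\Delta_N(f)\ge0$. Put
$$L=N^2,\qquad Q=4N^6,\qquad T=Qe^{\Delta},\qquad \kappa=2\log(3NT)=2\Delta+2\log(12N^7).$$
If $e^{\lambda N}<Q$, then $h_N\le\lambda<\log(4N^6)/N$, and (A) holds. So assume $e^{\lambda N}\ge Q$.

We first show that each marker has at most
$$2e^{\kappa}e^{(\gamma+\kappa/N)m}\tag{4}$$
loops of any given length $m\le L$.

Assume that there is at least one such loop. Partition $[0,m)$ into $r=\lceil m/N\rceil$ intervals of length at most $N$, called *cells*. Starting from the set of all these loops, apply Lemma 4 twice to each cell, once in each direction. The resulting set $\mathcal B$ contains a proportion at least $(3NT)^{-2r}=e^{-\kappa r}$ of the loops.

For $v\le N$ we have $p(v)\le e^{\lambda v+\Delta}$. So on any initial or final segment of length $v$ of a cell, the words of $\mathcal B$ take at most
$$M(v)=\max\{1,e^{\lambda v}/Q\}$$
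different values. Note that $M(v)M(v')\le M(v+v')$.

Repeat the partition into cells with period $m$, and let $i$ be a phase. If $i+n>m$ or $n>N$, the window $[i,i+n)$ contains the first position of some cell. It is then a disjoint union of initial and final segments of cells, so $c(i,n)\le M(n)$.

For $n\le N$, this and (2) give condition (a) of Lemma 5. For $n>N$, we have $M(n)=e^{\lambda n}/Q\le f(n)/m$, which gives (b). Since $Q\ge4m^3$, the lemma yields $|\mathcal B|\le2e^{\gamma m}$. As $r\le m/N+1$, this proves (4).

Now count $\mathcal L_L$ using Lemma 6. The sequence of markers and lengths in a factorization has at most $\sum_{j=1}^{2R-1}(5L^2)^j\le(5L^2)^{2R}$ possible values. By (2) and (4),
$$e^{LU_N}\le p(L)\le(5L^2)^{2R}\,(2e^\kappa)^{2R}\,e^{(\gamma+\kappa/N)L}.$$
We have $\log(10L^2)\le\kappa/2$. Also $R\le2\log_2N+2\le N/6$, because $N\ge100$. Taking logarithms gives
$$U_N-\gamma\le\frac\kappa N+\frac{3R\kappa}{N^2}\le\frac{3\kappa}{2N}=\frac{3\Delta+21\log N+3\log12}{N}.$$
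Since $3\log12\le2\log N$ and $h_N\le U_N$, this proves (A). ∎

## 6. Proof of (B)

Here $\Delta_N(f)$ may be of order $N$. We use instead a scale at which $p$ itself is close to an exponential.

**Lemma 8.** *Let $0<\delta\le\beta$ and $C>0$. Let $g:\mathbb N\to\mathbb R$ be subadditive, with $\delta n\le g(n)\le\beta n$ for all $n$. Then there are $\sigma\in[\delta,\beta]$ and $K\in[C,C(\beta/\delta)^8]$ such that*
$$\min\{\sigma n,8K\}\le g(n)\le\sigma n+K-C\qquad(n\ge0).$$

*Proof.* For real $s\in[\delta,\beta]$, put
$$\Phi(s)=C+\sup_{n\ge0}\,(g(n)-sn)\in[C,\infty].$$
The function $s^8\Phi(s)$ is lower semicontinuous, and $\Phi(\beta)=C$. Let $\sigma$ minimize $s^8\Phi(s)$, and put $K=\Phi(\sigma)$. Then $C\le K\le C(\beta/\sigma)^8$, and the upper bound for $g$ holds by definition.

For the lower bound, suppose that $n\ge1$ and $s:=g(n)/n<\sigma$. Subadditivity gives $g(r+n)-s(r+n)\le g(r)-sr$ for all $r$. So the supremum defining $\Phi(s)$ is attained at some $r<n$, and
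$$\Phi(s)\le K+(\sigma-s)n.$$
By minimality and Bernoulli's inequality,
$$\Phi(s)\ge(\sigma/s)^8K\ge K+8K(\sigma-s)/s.$$
Comparing the two bounds gives $g(n)=sn\ge8K$. ∎

**Step 1: parameters.** Put
$$\beta=\log q,\qquad D=\tfrac12N^{1/10},\qquad\delta=\beta/D,\qquad C=128\beta D.$$
We must show that $h_N-\gamma\le\frac32\delta$, so we may assume $h_N>\delta$. Since $h_N\le\beta$, this gives $D>1$. Using $N=1024D^{10}$ and $\beta\ge\log2$, we obtain
$$\log(12N^7)\le52+70\log D\le70D\le C-\beta/2.\tag{5}$$

Let $\theta=h_N-\delta>0$. By (2), Lemma 8 applies to $g(n)=\log p(n)-\theta n$. With the resulting $\sigma$ and $K$, and with $\Lambda=\theta+\sigma$, we have
$$e^{\theta n+\min\{\sigma n,8K\}}\le p(n)\le e^{\Lambda n+K-C},\qquad 8K\le8CD^8=\delta N.\tag{6}$$
Put
$$\ell=\lfloor2K/\sigma\rfloor,\qquad L=3\ell,\qquad Q=4L^3.$$
Then $\ell\ge256D-1\ge255D$. Also $\sigma L\le6K$, so (6) gives $L<N$ and $p(L)\ge e^{\Lambda L}$.

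**Step 2: a family of loops.** By Lemma 7 and the pigeonhole principle, there are a marker, positions $0\le s<t\le L$ with $m:=t-s\ge\ell$, and a set $\mathcal F\subset\mathcal L_L$ with
$$|\mathcal F|\ge e^{\Lambda L}/L^5,$$
such that $u[s,t)$ is a loop for this marker for every $u\in\mathcal F$. Put $\tau=\sigma m$. Then
$$2K-\beta\le\tau\le6K.\tag{7}$$
In particular $e^{\tau/2}\ge12N^7$, by (5) and $K\ge C$. So the numbers
$$T_1=\frac{e^{\Lambda s+\tau/2}}{3L^4},\qquad T_2=\frac{e^{\Lambda(L-t)+\tau/2}}{3L^4}$$
are at least $1$. Apply Lemma 4 on the whole interval $[0,L)$, first to prefixes with $T_1$ and then to suffixes with $T_2$. We get $\mathcal F'\subset\mathcal F$ with
$$|\mathcal F'|\ge\frac{|\mathcal F|}{9L^2T_1T_2}\ge Le^{\Lambda m-\tau}\ge e^{\theta m}.$$

Let $0\le v\le m$. By (7) and $\sigma v\le\tau$,
$$\sigma v+K-\tau/2\le\min\{\sigma v+\beta/2,\ 4K\}.$$
Hence (6) and (5) give
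$$\frac{p(s+v)}{T_1}\le3L^4e^{\Lambda v+K-C-\tau/2}\le3L^4e^{\beta/2-C}e^{\theta v+\min\{\sigma v,4K\}}\le\frac{e^{\theta v+\min\{\sigma v,4K\}}}{Q}.$$
So the words of $\mathcal F'$ have at most
$$P(v)=\max\bigl\{1,\ e^{\theta v+\min\{\sigma v,4K\}}/Q\bigr\}$$
prefixes of length $s+v$. In the same way, they have at most $P(v)$ suffixes of length $L-t+v$.

Since $P(0)=1$, all words of $\mathcal F'$ agree outside $[s,t)$. Their factors $u[s,t)$ are therefore distinct. Choose a set $\mathcal B$ of exactly $\lfloor e^{\theta m}\rfloor$ of these loops. For each $v\le m$, its words have at most $P(v)$ prefixes and at most $P(v)$ suffixes of length $v$.

**Step 3: gluing.** We claim that, for every phase $i$ with $i+n>m$,
$$c(i,n)\le\max\bigl\{1,\ e^{\theta n+\min\{\sigma n,8K\}}/Q\bigr\}.\tag{8}$$
The window $[i,i+n)$ consists of a block suffix of length $v=m-i$, then $j\ge0$ whole blocks, then a block prefix of some length $v'<m$. Thus
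$$c(i,n)\le P(v)P(v')e^{\theta jm}.$$
There are three cases.

- If $P(v)>1$ or $P(v')>1$, the product contains a factor $1/Q$. Then (8) follows from $\min\{\sigma v,4K\}+\min\{\sigma v',4K\}\le\min\{\sigma n,8K\}$.
- If $P(v)=P(v')=1$ and $j=0$, then $c(i,n)=1$.
- If $P(v)=P(v')=1$ and $j\ge1$, then $c(i,n)\le e^{\theta n}$, while $\min\{\sigma n,8K\}\ge\tau\ge\log Q$.

This proves (8).

For $n\le N$, the bounds (8), (6) and (2) give condition (a) of Lemma 5. For $n>N$, every phase satisfies $i+n>m$, and (6) gives
$$Q\le e^{\theta n+8K}\le e^{(\theta+\delta)n}\le e^{\lambda n}\le f(n).$$
So (8) yields $c(i,n)\le f(n)/Q\le f(n)/m$, which is condition (b).

Lemma 5 now gives $\frac12e^{\theta m}\le|\mathcal B|\le2e^{\gamma m}$. Therefore
$$h_N-\gamma\le\delta+\frac{\log4}{m}\le\delta+\frac{2\beta}{255D}\le\frac32\delta.$$
This proves (B) and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

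Here $\lambda=E_0$, and $h_N\ge E_W(f)>E_0/2$ by (1). It therefore suffices to show that $h_N-E_W(f)\le\varepsilon E_0/2$.

In case 1 this follows from (B). In case 3 it follows from (A), since $\Delta_N\le a\log(N+1)$.

In case 2, submultiplicativity and monotonicity give
$$\log f(n)\le(n/n_0+1)\log f(n_0)\le(1+\varepsilon/18)E_0n+2E_0n_0.$$
So the right side of (A) is at most
$$\frac{\varepsilon E_0}6+\frac{6E_0n_0}N+\frac{23\log N}N.$$
Each of the three terms is at most $\varepsilon E_0/6$. ∎

## 8. Proof of Theorem 3

We use standard facts about entropy [5, Chapters 4 and 8]. The orbit closure of a word $w$ carries an ergodic invariant measure $\mu$ of entropy $h=E(w)$. Let $H_n$ be the Shannon entropy of the first $n$ letters under $\mu$, with $H_0=0$. Then
$$H_n\le\log p_w(n),\qquad H_{n+1}-H_n\ge h\qquad(n\ge0).\tag{9}$$

**Part 1.** Put $\alpha=\log(N+1)/N$ and $f_1(n)=\max\{n+1,e^{\alpha n}\}$. This is essentially the function used in [3, Theorem 5.1] to show that (1) is sharp. We need a weaker estimate than the one proved there, and give a short proof of it.

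Let $p_S$ be the complexity function of the binary shift in which any two $1$s are at distance at least $N$. Put $f_2=\max\{f_1,p_S\}$. Both $f_1$ and $f_2$ are maxima of strictly increasing submultiplicative functions, so they satisfy $(\mathcal C^*)$. Both equal $n+1$ for $n\le N$. Since $p_S(N)=e^{\alpha N}$, submultiplicativity gives $p_S(n)\le(n+1)e^{\alpha n}$. Hence $E_0(f_i)=\alpha$ and $f_i(n)\le(n+1)e^{\alpha n}$.

Let $J=\lceil N/\log N\rceil$. All concatenations of the blocks $0^i10^{N+J-2-i}$, for $0\le i<J$, lie in the shift just described. Therefore
$$E_W(f_2)\ge\frac{\log J}{N+J-1}=(1-o(1))\frac{\log N}N.$$

Now let $w\in W(f_1)$ have entropy $h>0$, and take $\mu$ as above. The number of words of length $n$ with positive measure is strictly increasing in $n$, since otherwise $h=0$. So it equals $n+1$ for $n\le N$.

The words of length $N$ with positive measure thus form a graph with $N$ vertices and $N+1$ edges, which is strongly connected by ergodicity. One vertex has two outgoing edges, and every other vertex has one. The two first-return circuits at the branching vertex cover all the edges. Their lengths $a\le b$ therefore satisfy $a+b\ge N+1$.

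If $a\ge N/4$, then $h\le(\log2)/a\le(4\log2)/N$.

Otherwise $b>3N/4$. Successive uses of the first edge of the longer circuit are at least $b$ steps apart, so this edge has measure at most $1/b$. Put $r=\lfloor N/2\rfloor$ and $n=N-1+r$. A $\mu$-random word of length $n$ is a path with $r$ edges, and it uses that edge with probability $\pi\le r/b\le2/3$.

A path avoiding that edge is determined by its first vertex, so there are at most $N$ such paths. In total, at most $f_1(n)=e^{\alpha n}$ paths have positive measure, and $e^{\alpha n}\ge N$. By (9),
$$nh\le H_n\le\log2+(1-\pi)\log N+\pi\alpha n\le\log2+\tfrac13\log N+\tfrac23\alpha n.$$
Since $n\sim3N/2$, the two cases together give
$$E_W(f_1)\le\bigl(\tfrac89+o(1)\bigr)\frac{\log N}N.$$
As $\frac19>\frac1{10}$, part 1 follows.

**Part 2.** Let $\varphi=\frac{1+\sqrt5}2$, and let $f_2(n)=F_{n+2}$, where $F_1=F_2=1$ are the first Fibonacci numbers. This is the complexity function of a binary word whose factors are exactly the words avoiding $11$. Hence $E_W(f_2)=\log\varphi$.

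Put $f_1(n)=F_{n+2}$ for $n\le N$, and $f_1(n)=\varphi^n$ for $n>N$. We have $\varphi^n\le F_{n+2}<\varphi^{n+1}$. It follows that, for $N\ge2$, both functions satisfy $(\mathcal C^*)$, have $E_0=\log\varphi$, and are at most $2\varphi^n$.

Let $w\in W(f_1)$ have entropy $h\ge\frac12\log\varphi$, and take $\mu$ as above. This measure charges two letters, say $0$ and $1$, and at most three words of length $2$. The words $01$ and $10$ both have positive measure because $h>0$. We may therefore assume that $11$ has measure zero.

Let $\xi$ be the measure of the letter $1$. The words $00,01,10$ have measures $1-2\xi,\ \xi,\ \xi$. Since $H_1\ge h$, we have $\xi_0\le\xi\le\frac12$ for an absolute constant $\xi_0>0$.

The mutual information $2H_1-H_2$ of two consecutive letters is a continuous function of $\xi$. It is positive on $[\xi_0,\frac12]$, because the two letters are not independent. It is therefore at least an absolute constant $c_0>0$. By (9), $H_1-h\ge2H_1-H_2\ge c_0$, and then
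$$(N+1)\log\varphi\ge H_{N+1}\ge H_1+Nh\ge(N+1)h+c_0.$$
Thus $E_W(f_1)\le\log\varphi-c_0/(N+1)$ for all large $N$. This proves part 2 with $c=c_0/2$. ∎

## References

[1] S. Ferenczi, C. Mauduit and C. G. Moreira, *An algorithm for the word entropy*, arXiv:1803.05533.

[2] C. Mauduit and C. G. Moreira, *Complexity and fractal dimensions for infinite sequences with positive entropy*, arXiv:1702.07698.

[3] C. Mauduit and C. G. Moreira, *Entropy ratio for infinite sequences with positive entropy*, arXiv:1802.10561.

[4] N. Stucky-Mack, *Counting words of polynomially bounded complexity*, arXiv:2611.35538.

[5] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Mathematics 79, Springer, 1982.
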